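\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\snr}{\mathrm{snr}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The outage probability conjecture for MIMO channels\\ below outage one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Telatar conjectured that the outage probability of a Rayleigh MIMO channel is minimized by splitting the power equally among some of the transmit antennas. This is known to hold with one receive antenna, and to fail for the $2\times2$ channel at an outage probability near $0.9$. We prove that equal power on all antennas is the unique minimizer whenever the optimal outage probability is at most $1/2$, for all but finitely many antenna configurations. For every configuration, the same holds below an absolute constant. There is no restriction on the rate or on the SNR. The level $1/2$ is best possible: the conjecture has counterexamples at every higher level.
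\end{abstract}

\section{The conjecture}

\begin{conjecture}[Telatar \cite{telatar}]\label{conj}
Let $H$ be an $r\times t$ matrix with i.i.d.\ $\mathcal N_{\mC}(0,1)$ entries, and let $\xi(t):=\{Q\in\mC^{t\times t}\mid Q\ge0,\ \tr Q\le1\}$. For all $\snr,R>0$, the minimum
\begin{equation}\label{obj}
\Pout:=\min_{Q\in\xi(t)}\pp\{\log\det(I+\snr\,HQH^*)\le R\}
\end{equation}
is attained at $Q=\diag(\frac1k,\ldots,\frac1k,0,\ldots,0)$ for some $k\in\{1,\ldots,t\}$.
\end{conjecture}

Abbe, Huang and Telatar \cite{aht} proved the conjecture for $r=1$, so we take $r,t\ge2$ from now on. Li, Yan and Gu \cite{lyg} found counterexamples for $r=t=2$, all with $\Pout$ close to $0.9$. They left open whether the conjecture holds when the outage probability is small, which is the regime in which channels are operated. Our main result answers this question and locates the boundary.

\begin{theorem}\label{main}
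There are absolute constants $N_0$ and $\epsilon_0>0$ such that, for all $r,t,\snr$ and $R$, the matrix $Q=I/t$ is the unique minimizer in \eqref{obj} if either
\begin{itemize}
\item[(i)] $\Pout\le1/2$ and $rt\ge N_0$, or
\item[(ii)] $\Pout\le\epsilon_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Fix $t\ge2$ and $\epsilon\in(1/2,1)$. For every large enough $r$, there are $\snr$ and $R$ for which $\Pout=\epsilon$ and Conjecture \ref{conj} is false.
\end{theorem}

We do not compute $N_0$ and $\epsilon_0$, and we do not know whether the condition $rt\ge N_0$ can be dropped from (i). The next result applies to every size and has no unspecified constant. It involves the slope of the outage curve of the uniform allocation, known as the finite-SNR diversity gain:
\[
d:=-\frac{\partial}{\partial\log\snr}\log\pp\Big\{\log\det\Big(I+\frac{\snr}{t}HH^*\Big)\le R\Big\}.
\]

\begin{theorem}\label{explicit}
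For all $r,t,\snr$ and $R$:
\begin{itemize}
\item[(i)] if $d\ge\sqrt{2rt/\pi}$, then $I/t$ is the unique minimizer in \eqref{obj};
\item[(ii)] if $\Pout\le1/2$, then every minimizer in \eqref{obj} has rank $t$.
\end{itemize}
\end{theorem}

The level $1/2$ is what a Gaussian approximation of the mutual information suggests, and Levin and Loyka \cite{ll} obtain it in that way in a large-antenna limit. Such an approximation neither reaches the level $1/2$ itself nor separates $I/t$ from nearby matrices at a finite size.

The main tool here is a correlation inequality for the eigenvalues of a Wishart matrix with fixed trace. It shows that an unequal allocation does no better than the equal one used at a random SNR with the same mean, which is a statement about weighted sums of Gamma variables. The inequality is proved by the monotone semigroup method of Harris \cite{harris} and Herbst and Pitt \cite{hp}. A related majorization property of Schur--Weyl distributions is due to O'Donnell and Wright \cite{ow}. For the Gamma sums we use the derivative identities of \cite{aht}, and the single crossing with the equal-weights distribution, which goes back to Diaconis and Perlman \cite{dp} (see also \cite{yu}).

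\section{Proof}

Let $N=rt$, $n=\min(r,t)$, $l=\max(r,t)$ and $\rho=\snr/t$. The letters $c,C$ denote positive absolute constants, and ``large $N$'' means larger than an absolute constant. Since $H$ is unitarily invariant and scaling $Q$ up strictly lowers the outage probability, it is enough to minimize
\[
F(q):=\pp\{\log\det(I+\rho HDH^*)\le R\},\qquad D=\diag(q),
\]
over $\Theta(t):=\{q\in\mR_+^t\mid\sum_iq_i=t\}$. The uniform allocation is $\one=(1,\ldots,1)$.

Let $h_i$ be the columns of $H$ and $X_i=\|h_i\|^2$, so that the $X_i$ are i.i.d.\ Gamma$(r)$. Write $G_q$ and $g_q$ for the distribution function and the density of $\langle q,X\rangle=\sum_iq_iX_i$. Then $G:=G_\one$ and $g:=g_\one$ describe $T:=\sum_iX_i\sim\text{Gamma}(N)$. Put
\[
\psi(s)=s\,g(s),\qquad\text{so that}\qquad\psi'(s)=(N-s)g(s).
\]
We use Ramanujan's estimate $G(N)\ge\frac12+\frac13g(N)$ (see \cite{watson}). Together with Stirling's bound, it gives
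\begin{equation}\label{d0}
d_0:=\psi(N)/G(N)<\sqrt{2N/\pi}<0.8\sqrt N .
\end{equation}

The matrix $\hat H=H/\sqrt T$ is independent of $T$. Define $S_q=S_q(\hat H)$ by $\log\det(I+\rho S_q\hat HD\hat H^*)=R$, and let $S=S_\one$. Outage is the event $T\le S_q$, and $\rho S$ does not depend on $\rho$. Hence
\begin{equation}\label{rep}
F(q)=\E\,G(S_q),\qquad d\,F(\one)=\E\,\psi(S).
\end{equation}

The nonzero eigenvalues of $\hat H^*\hat H$, taken in random order, have the law $\mu$ with density
\[
p(x)\propto\prod_ax_a^{l-n}\prod_{a<b}(x_a-x_b)^2\qquad\text{on }\Delta=\Big\{x\in\mR_+^n\ \Big|\ \sum_ax_a=1\Big\}.
\]
Write $\partial_{ab}=\partial_a-\partial_b$. A smooth symmetric function $u$ on $\Delta$ is Schur-convex if $(x_a-x_b)\partial_{ab}u\ge0$ for all $a,b$. Symmetric convex functions are Schur-convex.

\begin{lemma}\label{fkg}
If $u$ is a Schur-convex polynomial and $v$ is smooth and Schur-convex, then $\Cov_\mu(u,v)\ge0$.
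\end{lemma}
\begin{proof}
Let $\cA u=\sum_{a<b}p^{-1}\partial_{ab}(p\,x_ax_b\,\partial_{ab}u)$. Integration by parts produces no boundary term, so
\begin{equation}\label{form}
-\int v\,\cA u\,d\mu=\sum_{a<b}\int x_ax_b\,\partial_{ab}u\,\partial_{ab}v\,d\mu .
\end{equation}
This is nonnegative when $u$ and $v$ are both Schur-convex. Let $\tilde p=p\prod_ax_a$, which is homogeneous of degree $N$. Then $\cA=\cA_1+\cA_2$, where
\[
\cA_1=\sum_{a<b}x_ax_b\,\partial_{ab}^2,\qquad
\cA_2=\sum_{a<b}x_ax_b\,(\partial_{ab}\log\tilde p)\,\partial_{ab}
=\sum_a\Big(l-Nx_a+\sum_{b\ne a}\frac{x_a+x_b}{x_a-x_b}\Big)\partial_a .
\]
Both operators preserve the finite-dimensional space of symmetric polynomials on $\Delta$ of degree at most $\deg u$. We show that both semigroups preserve the closed cone of Schur-convex elements of this space.

For $\cA_1$, let $z=\partial_{12}e^{\theta\cA_1}u$. Commuting $\partial_{12}$ with $\cA_1$ gives
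\[
\partial_\theta z=\cA_1z+(e_1+e_2-2x)\cdot\nabla z .
\]
On $\Delta\cap\{x_1\ge x_2\}$ we have $z\ge0$ at $\theta=0$, and $z=0$ where $x_1=x_2$. Suppose that $z+\eta\theta$, with $\eta>0$, has a negative minimum on this set over a bounded time interval. At the minimum, $\theta>0$ and $x_1>x_2$, so $\partial_\theta z\le-\eta$. But there $\partial_{ab}^2z\ge0$ whenever $x_ax_b>0$, and the vector $e_1+e_2-2x$ points into the set. The right-hand side is therefore nonnegative, a contradiction. Thus $z\ge0$.

The operator $\cA_2$ is a vector field on the chamber $x_1>\cdots>x_n>0$. Since $\cA_2\log\tilde p\ge0$, its flow stays in the chamber, and $e^{\theta\cA_2}u$ is the composition of $u$ with the flow. In the coordinates $s_j=x_1+\cdots+x_j$, $j<n$, Schur-convexity means $\partial u/\partial s_j\ge0$ for all $j$, and the flow is
\[
\dot s_j=jl-Ns_j+\sum_{a\le j<b}\frac{x_a+x_b}{x_a-x_b}.
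\]
Each fraction is convex in $x_a$ and convex in $x_b$. For $i\ne j$, the derivative $\partial/\partial s_i=\partial_{i,i+1}$ involves two indices on the same side of $j$, so $\partial\dot s_j/\partial s_i\ge0$. By the variational equation, the Jacobian matrix of the flow has nonnegative entries. Hence the cone is preserved.

By the Lie product formula, $e^{\theta\cA}u$ is Schur-convex for all $\theta\ge0$. By \eqref{form}, $\cA$ is symmetric and nonpositive, and its kernel consists of the constants. So $e^{\theta\cA}u\to\int u\,d\mu$, and
\[
\Cov_\mu(u,v)=-\int_0^\infty\!\!\int v\,\cA e^{\theta\cA}u\,d\mu\,d\theta\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
For all $q\in\Theta(t)$, we have $F(q)\ge\E\,G_q(S)$.
\end{lemma}
\begin{proof}
By continuity we may assume that all $q_i>0$. The law of $A=HD^{1/2}$ has density $(\det D)^{-r}\exp\tr\big((I-D^{-1})A^*A\big)$ with respect to the law of $H$. Write the nonzero spectrum of $A^*A$ as $sx$ with $x\in\Delta$. With respect to $g(s)\,ds\,d\mu(x)$, the pair $(s,x)$ then has density
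\[
\Lambda(s,x)=(\det D)^{-r}e^s\,\E_U\exp\big(-s\tr D^{-1}U\diag(x,0)U^*\big),
\]
where $U$ is a Haar unitary matrix. Let $\chi(s,x)$ be the indicator of $\sum_a\log(1+\rho sx_a)\le R$, and fix $s$.

Taylor polynomials of the exponential of even degree are convex on $\mR$, so $\Lambda(s,\cdot)$ is a uniform limit of symmetric convex polynomials. Also, $\chi(s,\cdot)$ is a bounded pointwise limit of smooth decreasing functions of $\sum_a\log(1+\rho sx_a)$, and these are Schur-convex. By Lemma \ref{fkg},
\[
\int\Lambda\chi\,d\mu\ \ge\ \int\Lambda\,d\mu\int\chi\,d\mu=\frac{g_q(s)}{g(s)}\,\pp\{S\ge s\}.
\]
Integrating against $g(s)\,ds$ gives the lemma.
\end{proof}

We now study $G_q$. Let $\widetilde X_1,\widetilde X_2$ be standard exponential variables, independent of each other and of $X$, and let $f_Y$ denote the density of a random variable $Y$. For $Y=\langle q,X\rangle$, Lemmas 1 and 2 of \cite{aht} give
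\begin{equation}\label{ident}
\partial_iG_q=-rf_{Y+q_i\widetilde X_1},\qquad
f_{Y+q_j\widetilde X_1}-f_{Y+q_i\widetilde X_1}=(q_i-q_j)f'_{Y+q_i\widetilde X_1+q_j\widetilde X_2},
\end{equation}
as one also checks on Laplace transforms. Put $q^\beta=\one+\beta(q-\one)$, and let $f_{\beta,i,j}$ be the density of $\langle q^\beta,X\rangle+q_i^\beta\widetilde X_1+q_j^\beta\widetilde X_2$. Since $\sum_i(q_i-1)\partial_i=\frac1t\sum_{i<j}(q_i-q_j)\partial_{ij}$, we obtain
\begin{equation}\label{path}
G_q(s)-G(s)=\frac rt\sum_{i<j}(q_i-q_j)^2\int_0^1\beta f'_{\beta,i,j}(s)\,d\beta .
\end{equation}

The next inequality can also be deduced from \cite{aht}. We include a direct proof.

\begin{lemma}\label{mean}
If $q\in\Theta(t)$ and $q\ne\one$, then $G_q(N)>G(N)$.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_i(q_i-1)\partial_iG_q(N)>0$ when $q\ne\one$ has positive entries, and to integrate along $q^\beta$. Let $Y=\langle q,X\rangle$ and
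\[
\varphi(a)=f_{Y+a\widetilde X_1}(N)-g_q(N)=\frac1a\int_0^\infty\big(g_q(N-v)-g_q(N)\big)e^{-v/a}\,dv .
\]
The density $g_q$ is log-concave, so the integrand is nonnegative up to some $v_0\ge0$ and negative afterwards. Hence $ae^{v_0/a}\varphi(a)$ is strictly decreasing in $a$. It follows that the $\varphi(q_i)$ are not all zero, and that the positive ones occur at smaller $q_i$ than the negative ones.

The size-biasing identity $s\,g_q(s)=r\sum_iq_if_{Y+q_i\widetilde X_1}(s)$, taken at $s=N$, gives $\sum_iq_i\varphi(q_i)=0$. Therefore $\sum_i\varphi(q_i)>0$. By \eqref{ident}, $\sum_i(q_i-1)\partial_iG_q(N)=r\sum_i\varphi(q_i)$.
\end{proof}

\begin{lemma}\label{slope}
If $d\ge d_0$, then $F(q)>F(\one)$ for all $q\in\Theta(t)$ other than $\one$.
\end{lemma}
\begin{proof}
The variable $Z=\langle q,X\rangle/T$ is nonconstant and independent of $T$. Hence
\[
\lambda(s):=g_q(s)/g(s)=\E\big[Z^{-N}e^{s(1-1/Z)}\big]
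\]
is strictly convex. The function $G_q-G$ vanishes at $0$ and at $\infty$, has derivative $(\lambda-1)g$, and has integral zero because the two means agree. So $\lambda-1$ has the signs $+,-,+$. Consequently $G_q-G$ has a single zero $s_0>0$, it is positive before $s_0$ and negative after, and $\lambda(s_0)<1$. By Lemma \ref{mean}, $s_0>N$, and so $d_1:=\psi(s_0)/G(s_0)<d_0$. Set
\[
a=\frac{1-\lambda(s_0)}{s_0-N+d_1}>0,\qquad J=G_q-G-a(\psi-d_1G).
\]
Then $J'=bg$, where $b(s)=\lambda(s)-1+a(s-N+d_1)$ is strictly convex and vanishes at $s_0$. Since $J(0)=J(s_0)=0$, the function $b$ has a second zero in $(0,s_0)$. Thus $J$ rises from $0$, falls back to $0$ at $s_0$, and rises again, so $J\ge0$. By Lemma \ref{compare} and \eqref{rep},
\[
F(q)-F(\one)\ge\E[G_q(S)-G(S)]\ge a(d-d_1)F(\one)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{slopefacts}
Let $y=(e^{R/n}-1)/\rho$.
\begin{itemize}
\item[(a)] For fixed $R$, the slope $d$ is nondecreasing in $\rho$.
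\item[(b)] If $d<d_0$, then $y\ge N^{-90}$ and $F(\one)\ge G(nN^{-90})$.
\item[(c)] If $F(\one)\le1/2$, then $d\ge c/\log N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda_1>\cdots>\lambda_n$ be the nonzero eigenvalues of $H^*H$. The density of $u_a=\log\lambda_a$ is proportional to $\prod_ae^{(l-n+1)u_a-e^{u_a}}\prod_{a<b}(e^{u_a}-e^{u_b})^2$, which is log-concave on the ordered chamber. The outage set $\{\sum_a\log(1+\rho e^{u_a})\le R\}$ is convex in $(u,\log\rho)$. Marginals of log-concave functions are log-concave \cite{prekopa}, so $\log F(\one)$ is concave in $\log\rho$. This is (a).

By Jensen's inequality, $\sum_a\log(1+\rho\lambda_a)$ lies between $n\log(1+\rho(\prod_a\lambda_a)^{1/n})$ and $n\log(1+\rho T/n)$. Hence
\begin{equation}\label{sandwich}
G(ny)\le F(\one)\le\pp\Big\{\prod_a\lambda_a\le y^n\Big\}.
\end{equation}
In particular $F(\one)\ge3/4$ when $y\ge4l$. For $y<4l$, concavity therefore gives
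\begin{equation}\label{chord}
d\ge\frac{\log(3/4)-\log F(\one)}{\log(4l/y)}.
\end{equation}

The product $\prod_a\lambda_a$ is distributed as a product of independent Gamma$(j)$ variables, $l-n<j\le l$. Let $\alpha=0.9\sqrt{l/n}$, so that $\alpha\le0.9j$ for all these $j$. Since $\Gamma'/\Gamma\ge-11$ on $[0.1,\infty)$, we have $\Gamma(j-\alpha)/\Gamma(j)\le e^{11\alpha}$. Markov's inequality in \eqref{sandwich} gives $F(\one)\le(e^{11}y)^{0.9\sqrt N}$. If $d<d_0<0.8\sqrt N$, inserting this in \eqref{chord} yields $\log(1/y)\le8\log(4l)+102\le90\log N$. With \eqref{sandwich}, this proves (b). Part (c) follows from \eqref{chord} and (b) if $d<d_0$, and from $d_0\ge c$ otherwise.
\end{proof}

To reach the level $1/2$ we distinguish two cases, according to the size of
\[
\kappa:=\min(R,n).
\]
When $\kappa$ is small, $S$ is nearly constant and Lemma \ref{compare} is precise enough. When $\kappa$ is large, we use the curvature of $\log\det$ instead.

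\begin{lemma}\label{conc}
Let $N$ be large and $\kappa\le N^{0.3}$. There is an event $\cG$, not depending on $\rho$, such that $\pp(\cG)\ge1-N^{-10}$ and, on $\cG$, the variable $\log S$ stays in a fixed interval of length $\kappa N^{-0.99}$.
\end{lemma}
\begin{proof}
Let $\sigma_a=\sqrt{\lambda_a}$ be the singular values of $H$. We have $\rho S=\gamma T$, where $\gamma$ solves $\sum_a\log(1+\gamma\lambda_a)=R$. With $M_a=1+\gamma\lambda_a$,
\[
\frac{\partial\log S}{\partial\lambda_a}=\frac1T-\frac{1/M_a}{\sum_b\lambda_b/M_b},
\qquad\text{so}\qquad
\|\nabla_\sigma\log S\|\le\frac2{\sqrt T}\Big(\frac{M_1}{M_n}-1\Big).
\]
We use the following standard estimate (\cite[Theorem 4.6.1]{vershynin}, whose proof applies to complex entries as well). There is an absolute $C_0\ge1$ such that, with probability at least $1-2e^{-v^2}$, all singular values of a $j\times l$ standard Gaussian matrix with $j\le l$ are within $C_0(\sqrt j+v)$ of $\sqrt l$. Take $v=\log N$ and $c_0=(4C_0)^{-2}$, and note that $l\ge\sqrt N$.

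If $n\le c_0l$, let $K$ be the set of ordered vectors $\sigma$ with $|\sigma_a-\sqrt l|\le C_0(\sqrt n+\log N)$ for all $a$. On $K$ we have $T\ge N/4$ and
\[
\frac{M_1}{M_n}-1=\frac{\gamma\lambda_n}{M_n}\Big(\frac{\lambda_1}{\lambda_n}-1\Big)\le\frac\kappa n\cdot C\sqrt{\frac nl}\,\log N,
\]
because $\gamma\lambda_n/M_n\le\min(1,\log M_n)\le\kappa/n$.

If $n>c_0l$, then $n$ and $l$ are of order $\sqrt N$, and $\kappa=R$. Let $j=\lfloor c_0l\rfloor$, and let $K$ be the set of ordered vectors with $\sigma_1\le4C_0\sqrt l$ and $\sigma_j\ge\sqrt l/2$. The lower bound holds with high probability by interlacing with a $j\times l$ submatrix. On $K$ we have $T\ge cN$ and $M_1-1\le C\gamma\lambda_j\le C(e^{R/j}-1)\le C\kappa/\sqrt N$.

In both cases $K$ is convex, has probability at least $1-4e^{-\log^2N}$, and $\log S$ is Lipschitz on $K$ with constant $C\kappa\log N/N$. Extend this function to $\mR^n$ with the same constant. The map $H\mapsto\sigma$ is $1$-Lipschitz for the Frobenius norm. By Gaussian concentration, the extension is within $C\kappa\log^2N/N$ of its mean, except with probability $2e^{-\log^2N}$. The lemma follows.
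\end{proof}

\begin{lemma}\label{small}
Let $N$ be large, $\kappa\le N^{0.3}$ and $F(\one)\le1/2$. Then $F(q)>F(\one)$ for all $q\in\Theta(t)$ other than $\one$.
\end{lemma}
\begin{proof}
Fix $R$ and let $\rho$ vary. The quantity $\tau=\E[S\mid\cG]-N$ decreases continuously from $\infty$ to $-N$ as $\rho$ increases, so we use it as the parameter. If $|\tau|\le N^{0.2}$, Lemma \ref{conc} gives
\[
|S-N-\tau|\le w:=\kappa N^{0.02}\le N^{0.32}\qquad\text{on }\cG .
\]
For $|s-N|\le\sqrt N$, the density $g(s)$ is of order $N^{-1/2}$, $|g'(s)|\le C/N$ and $|g''(s)|\le CN^{-3/2}$. Moreover $g'(N)=-g(N)/N$. At $\tau=-1/4$, Taylor's formula thus gives
\[
F(\one)=G(N)+g(N)\Big(-\frac14+O\Big(\frac{(1+w)^3}N\Big)\Big)+O(N^{-10})>\frac12 .
\]
Since $F(\one)$ increases with $\tau$, our hypothesis forces $\tau<-1/4$.

Next let $h=\psi-d_0G$. Then $h(N)=0$ and $h'(N)=-d_0g(N)\le-c$. Also $|h''(s)|\le CN^{-1/2}$ for $|s-N|\le\sqrt N$, and $|h|\le C\sqrt N$ everywhere. Put $\tau_1=\max(1/4,w^2N^{-0.49})\le N^{0.15}$. At $\tau=-\tau_1$,
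\[
(d-d_0)F(\one)=\E\,h(S)\ge c\tau_1-C(\tau_1^2+w^2)N^{-1/2}-CN^{-9}>0 .
\]
By Lemma \ref{slopefacts}(a), $d\ge d_0$ for all $\tau\le-\tau_1$, and Lemma \ref{slope} settles this range.

It remains to treat $-\tau_1<\tau<-1/4$. In this case $w^2>N^{0.49}/4$, so $r\ge\kappa\ge N^{0.22}$. Also $|S-N|\le2w$ on $\cG$. Fix one of the densities $f=f_{\beta,i,j}$ in \eqref{path}, and set
\[
\sigma^2=r\sum_k(q_k^\beta)^2\in[N,N^2],\qquad a_k=q_k^\beta/\sigma,\qquad\phi(x)=\sigma f(N+\sigma x).
\]
Then $\sum_ka_k^2=1/r$, and the characteristic function of $\phi$ is
\[
\frac1{(1-\mathrm ia_i\omega)(1-\mathrm ia_j\omega)}\prod_k\Big(\frac{e^{-\mathrm ia_k\omega}}{1-\mathrm ia_k\omega}\Big)^r
=\exp\Big(-\frac{\omega^2}2+O\Big(\frac{|\omega|+|\omega|^3}{\sqrt r}\Big)\Big).
\]
Its modulus and $e^{-\omega^2/2}$ are both at most $(1+\omega^2/r)^{-r/2}\le(1+\omega^2/10)^{-5}$. By Fourier inversion, the first four derivatives of $\phi$ are uniformly within $C/\sqrt r$ of those of the standard normal density. In particular $\phi''(0)\le-c$, $|\phi'''(0)|\le C/\sqrt r$, and $\phi'$ and $\phi^{(4)}$ are bounded by $C$. Expanding $\phi'$ at $0$ gives
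\[
\sigma^3\,\E[f'(S)-f'(N)]\ge c|\tau|-\frac{Cw^2}{\sqrt{rN}}-\frac{Cw^3}N-C\sigma N^{-10}.
\]
The right-hand side is positive, since $|\tau|>1/4$, $w^2/\sqrt{rN}\le\kappa^{3/2}N^{-0.46}\le N^{-0.01}$ and $w^3/N\le N^{-0.04}$. By Lemma \ref{compare}, \eqref{path} and Lemma \ref{mean},
\[
F(q)-F(\one)\ge\E[G_q(S)-G(S)]\ge G_q(N)-G(N)>0.\qedhere
\]
\end{proof}

For the second case, let $q\in\Theta(t)$ have positive entries and define
\[
B=\rho S_qD^{1/2}\hat H^*\hat HD^{1/2},\quad\Pi=B(I+B)^{-1},\quad m=\tr\Pi,\quad
V=\frac1m\sum_{i<j}(q_i-q_j)^2\,\Pi_{ii}\Pi_{jj}.
\]
Note that $0\le\Pi\le I$. Let also $\bar q=\frac1t\sum_iq_i^2$ and $\cL F(q)=\sum_iq_i(q_i-\bar q)\,\partial_iF(q)$.

\begin{lemma}\label{curv}
We have $\displaystyle t\,\cL F(q)\ge\E\Big[\psi(S_q)\,V\Big(\frac12-\frac{(S_q-N)_+}{m^2}\Big)\Big]$.
\end{lemma}
\begin{proof}
Replace $D$ by $D^{1/2}(I+\eta E)D^{1/2}$, with $E$ Hermitian. Then $S_q$ becomes $S_qe^u$, where
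\[
\log\det\big(I+\Pi(e^u(I+\eta E)-I)\big)=0 .
\]
Expanding in $\eta$ gives $u=\eta u_1+\eta^2u_2/2+o(\eta^2)$, with
\[
u_1=-\frac{\tr\Pi E}m,\qquad u_2=u_1^2+\frac1m\big\|\Pi^{1/2}E\,\Pi^{1/2}+u_1\Pi\big\|_F^2\ \ge\ \frac{\tr(\Pi E\Pi E)}{2m}.
\]
The inequality uses $\|A+A'\|_F^2\ge\frac12\|A\|_F^2-\|A'\|_F^2$ and $\|\Pi\|_F^2\le m$. The second derivative of $G(S_qe^u)$ at $\eta=0$ is $\psi(S_q)(u_2+(N-S_q)u_1^2)$. Since $|u_1|\le\|E\|$ and $|u_2|\le5\|E\|^2$, the first two derivatives are bounded uniformly in $\hat H$, and we may differentiate \eqref{rep} under the expectation.

Take $E=\zeta e_ie_j^*+\bar\zeta e_je_i^*$, where $q_i\ne q_j$ and $|\zeta|=1$. The eigenvalues $q_i$ and $q_j$ move by $\pm\eta^2q_iq_j/(q_i-q_j)+O(\eta^4)$. By unitary invariance, the second derivative of the outage probability is $2q_iq_j\partial_{ij}F/(q_i-q_j)$. Averaged over $\zeta\in\{1,\mathrm i\}$, the quantities $(\tr\Pi E)^2$ and $\tr(\Pi E\Pi E)$ become $2|\Pi_{ij}|^2$ and $2\Pi_{ii}\Pi_{jj}$. Hence
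\[
\frac{q_iq_j\,\partial_{ij}F}{q_i-q_j}\ge\E\Big[\psi(S_q)\Big(\frac{\Pi_{ii}\Pi_{jj}}{2m}-(S_q-N)_+\frac{|\Pi_{ij}|^2}{m^2}\Big)\Big].
\]
Multiply by $(q_i-q_j)^2$ and sum over $i<j$. The left-hand side becomes $t\,\cL F$. For the right-hand side, let $D_0=D-(\tr\Pi D/m)I$ and observe that
\[
\sum_{i<j}(q_i-q_j)^2|\Pi_{ij}|^2=\tr(\Pi^2D_0^2)-\tr(\Pi D_0\Pi D_0)\le\tr(\Pi D_0^2)=V.\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
Let $N$ be large, $\kappa>N^{0.3}$ and $F(\one)\le1/2$. Then $F(q)>F(\one)$ for all $q\in\Theta(t)$ other than $\one$.
\end{lemma}
\begin{proof}
By Lemmas \ref{slope} and \ref{slopefacts}(b), we may assume that $\rho\le e^{R/n}N^{90}$. Until the last paragraph, $q$ has positive entries. Put
\[
\delta=\max_iq_i-\min_iq_i,\qquad\Omega=\max_iq_i^{-1}-\min_iq_i^{-1},\qquad s_1=N+N^{0.55},\qquad s_2=N+N^{0.54}.
\]
For large $N$ we have $s\,\psi(s)\le N^{-30}$ when $s\ge s_2$. We will also use $G(as)\le a^NG(s)$ for $a\ge1$.

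The eigenvalues $b_a$ of $B$ satisfy $\sum_a\log(1+b_a)=R$, so $m\ge1-e^{-R}\ge1/2$ always. If $S_q\le s_1$, then $b_a\le2\rho N^2$. The inequality $\log(1+b)\le\frac b{1+b}(1+\log(1+b))$ then gives
\[
m\ge\frac R{R/n+93\log N}\ge\frac\kappa{94\log N},\qquad\text{and hence}\qquad m^2\ge4N^{0.55}.
\]
On the event $S_q>s_1$ we use $V\le m\delta^2$. This event has probability at most $2F(q)$, by \eqref{rep}. Lemma \ref{curv} now yields
\begin{equation}\label{split}
t\,\cL F(q)\ge\tfrac14\,\E\big[\psi(S_q)V;\ S_q\le s_1\big]-4\delta^2N^{-30}F(q).
\end{equation}
Since $\delta\le t$, it follows that
\begin{equation}\label{far}
\cL F(q)\ge-N^{-28}F(q).
\end{equation}

Suppose now that $\Omega\le1/N$. Then $|q_i^{-1}-1|\le\Omega$ for all $i$, so that $\Omega/2\le\delta\le2\Omega$ and $|S_q/S-1|\le\Omega$. In particular $F(q)\le eF(\one)$. On the event $S\le s_2$, we have $S_q\le s_1$ and $\psi(S_q)\ge c\,\psi(S)$. If $\hat h_i$ denotes the $i$th column of $\hat H$, then
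\[
\Pi_{ii}=\rho S_qq_i\,\hat h_i^*(I+\rho S_q\hat HD\hat H^*)^{-1}\hat h_i ,
\]
so each $\Pi_{ii}$, and hence $m$, is within a constant factor of its value at $q=\one$. At $q=\one$ the columns are exchangeable, and $\sum_{i\ne j}\Pi_{ii}\Pi_{jj}\ge m^2-m\ge m$ when $S\le s_2$. Keep in $V$ only one pair with $|q_i-q_j|=\delta$. Using \eqref{rep} and Lemma \ref{slopefacts}(c), we get
\[
\E\big[\psi(S_q)V;\ S_q\le s_1\big]\ge\frac{c\,\Omega^2}{t^2}\,\E\big[\psi(S);\ S\le s_2\big]
\ge\frac{c\,\Omega^2}{t^2}\,(d-2N^{-30})F(\one)\ge\frac{c'\Omega^2F(q)}{t^2\log N},
\]
with $c'>0$ absolute. Together with \eqref{split}, this gives
\begin{equation}\label{near}
\cL F(q)\ge N^{-4}\Omega^2F(q)\qquad\text{when }\Omega\le1/N .
\end{equation}

Consider the flow $\dot q_i=-q_i(q_i-\bar q)$ on $\Theta(t)$, along which $\dot F=-\cL F$. The inverse $q_i^{-1}$ has derivative $1-\bar q\,q_i^{-1}$, so $\dot\Omega=-\bar q\,\Omega$. Here $\bar q\ge1$ always, and $\bar q\le2$ once $\Omega\le1/N$. The flow thus converges to $\one$, and integrating \eqref{near} gives
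\[
\log\frac{F(q)}{F(\one)}\ge\frac{\Omega^2}{4N^4}\qquad\text{when }\Omega\le1/N .
\]
If $\Omega>1/N$ and $\min_iq_i\ge N^{-9}$, the flow reaches $\Omega=1/N$ within time $10\log N$. By \eqref{far},
\begin{equation}\label{gain}
\log\frac{F(q)}{F(\one)}\ge\frac1{4N^6}-\frac{10\log N}{N^{28}}\ge\frac1{5N^6}.
\end{equation}

Finally, let $\min_iq_i<N^{-9}$, zero entries being allowed. With $\eta=2N^{-9}$, the point $q'=(q+\eta\one)/(1+\eta)$ satisfies the conditions for \eqref{gain}. Since $S_q\ge S_{q'}/(1+\eta)$, we have $F(q)\ge(1+\eta)^{-N}F(q')\ge e^{-2N^{-8}}F(q')>F(\one)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N_0$ so that Lemmas \ref{small} and \ref{large} hold for $N\ge N_0$. Choose $\epsilon_0\in(0,1/2]$ smaller than $G(nN^{-90})$ for each of the finitely many pairs $(r,t)$ with $rt<N_0$. Let $\epsilon=1/2$ if $N\ge N_0$, and $\epsilon=\epsilon_0$ otherwise. If $F(\one)\le\epsilon$, then $\one$ is the unique minimizer of $F$. This follows from Lemmas \ref{small} and \ref{large} in the first case, and from Lemmas \ref{slopefacts}(b) and \ref{slope} in the second.

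If instead $F(\one)>\epsilon$, lower the rate until $F(\one)=\epsilon$. At the lower rate every allocation has outage probability at least $\epsilon$. At the original rate each of these probabilities is strictly larger, so $\Pout>\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $z>0$ be the $\epsilon$-quantile of a standard normal variable $Z$. Put $a=2z/\sqrt3$ and $\snr=ar^{-3/2}$. Fix $Q=\diag(p)$ with $\sum_ip_i=1$, and let $A=\snr\,Q^{1/2}H^*HQ^{1/2}$. As $r\to\infty$ we have $H^*H=rI+O_\pp(\sqrt r)$, and so
\[
\log\det(I+A)=\tr A-\tfrac12\tr A^2+O_\pp(r^{-3/2})
=\frac a{\sqrt r}+\frac ar\Big(\sum_ip_i\frac{X_i-r}{\sqrt r}-\frac a2\|p\|_2^2\Big)+O_\pp(r^{-3/2}).
\]
The sum converges in law to $\|p\|_2Z$. The $\epsilon$-quantile of the mutual information is therefore
\[
\frac a{\sqrt r}+\frac ar\Big(z\|p\|_2-\frac a2\|p\|_2^2+o(1)\Big).
\]
The function $zx-ax^2/2$ has its unique maximum at $x^2=3/4$. The value $\|p\|_2^2=3/4$ is attained for every $t\ge2$, whereas the $t$ matrices of Conjecture \ref{conj} have $\|p\|_2^2=1/k$. So for large $r$, none of these $t$ matrices maximizes the $\epsilon$-quantile over $\xi(t)$. Take $R$ equal to that maximum. Then $\Pout=\epsilon$, and each of the $t$ matrices has outage probability larger than $\epsilon$.
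\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Part (i) follows from Lemma \ref{slope} and \eqref{d0}.

For (ii), note that $\log\det(I+\rho HDH^*)\le r\log(1+\rho\langle q,X\rangle/r)$. If $R\ge r\log(1+\snr)$, Lemma \ref{mean} gives $F(q)\ge G_q(N)>1/2$ for all $q$. We may thus assume that $R<r\log(1+\snr)$. Let $q_t=0$; we show that $q$ is not a minimizer.

Write $\rho HDH^*=T'W$, where $T'=\sum_{i<t}X_i$, so that $T'$, $W$ and $h_t$ are independent. Let $\tilde G$ be the distribution function of $T'$, and let $s(\eta)$ be the least $s\ge0$ such that $\log\det(I+sW+\eta\,\snr\,h_th_t^*)\ge R$. Then
\[
F\big((1-\eta)q+\eta te_t\big)=\E\,\tilde G\Big(\frac{s(\eta)}{1-\eta}\Big).
\]
With $M=I+s(0)W$, the logarithmic derivative of $s(\eta)/(1-\eta)$ at $\eta=0$ is
\[
1-\frac{\snr\,h_t^*M^{-1}h_t}{r-\tr M^{-1}}.
\]
Averaging over $h_t$ replaces $h_t^*M^{-1}h_t$ by $\tr M^{-1}$. The result is negative, because the arithmetic--geometric mean inequality gives $\tr M^{-1}\ge re^{-R/r}>r/(1+\snr)$. Since $s(\eta)\le s(0)$ and $s\tilde G'(s)$ is bounded, the difference quotients of $\tilde G(s(\eta)/(1-\eta))$ are bounded above. By Fatou's lemma, $F((1-\eta)q+\eta te_t)<F(q)$ for small $\eta>0$.
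\end{proof}

\section{Discussion}

Theorem \ref{sharp} lets $r$ grow, but Theorem \ref{main}(i) is also nearly exact for each fixed size. The Gamma$(N+2)$ density decreases beyond $N+1$, so \eqref{path} gives $G_q(s)<G(s)$ for $s>N+1$ and $q\ne\one$ close to $\one$. If $R=\rho s$ and $\rho\to0$, then $F(q)\to G_q(s)$. Thus, for $rt\ge N_0$, the outage level up to which the uniform allocation is optimal at every SNR lies between $1/2$ and $G(N+1)=1/2+O(1/\sqrt{rt})$.

We expect the conclusion of Theorem \ref{main}(i) to hold for all $r$ and $t$, but we have not proved this for the finitely many pairs with $rt<N_0$. Our estimates would give a very large $N_0$ and a very small $\epsilon_0$. For small arrays the useful statement is Theorem \ref{explicit}(i), which requires only the outage curve of the uniform allocation. By Lemma \ref{slopefacts}(a), once its condition is met at one SNR, it is met at every higher SNR for the same rate.

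The proof of Theorem \ref{explicit}(ii) shows that all antennas are used as soon as $R<r\log(1+\snr)$. It is natural to ask whether they are then used with equal power. A positive answer would remove the condition $rt\ge N_0$.

\end{document}
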